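# Power operations and the associativity of Landweber exact ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a commutative ring $B$, free of finite rank over $\mathbb Z$, such that the even periodic Landweber exact ring spectrum $KU\otimes B$ has no $A_\infty$-structure. The same ring works for every even Landweber exact theory in which $2$ is not invertible, and there are analogues at odd primes. A variant gives an $H_\infty$ ring spectrum with no $A_\infty$-structure, and hence with no $E_\infty$-structure. This answers a question of Lawson. The obstruction comes from the Dyer–Lashof operation that relates $p$ to $v_1$ in a relative smash product.

## 1 Introduction

Landweber's exact functor theorem [12] turns flat families of formal groups into homotopy commutative ring spectra. Much of structured chromatic homotopy theory is concerned with making these multiplications coherent. For Lubin–Tate theories this can be done completely [9]. In general one cannot hope for commutativity: neither $KU\otimes\mathbb Z[i]$ nor $BP$ is an $E_\infty$-ring [20, 14, 21]. Both are nevertheless associative $S$-algebras, as are all regular quotients of even commutative $S$-algebras [10]. This leaves a basic question. Is every Landweber exact ring spectrum an associative $S$-algebra?

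We show that the answer is no, already for finite free extensions of complex $K$-theory.

Let $B$ be a commutative ring that is free of finite rank over $\mathbb Z$. A wedge of $0$-spheres indexed by a basis of $B$ is then a homotopy commutative ring spectrum. We write $E\otimes B$ for its smash product with a ring spectrum $E$, so that $\pi_*(E\otimes B)=E_*\otimes B$.

Call a ring spectrum $X$ *realizable* if there are an associative $S$-algebra $R$ and an equivalence of spectra $R\simeq X$ inducing a ring isomorphism on homotopy groups. Any ring spectrum with an $A_\infty$-structure is realizable.

**Theorem A.** *For each prime $p$ there is a commutative ring $B$, free of finite rank over $\mathbb Z$, with the following property. Let $E$ be a complex orientable, homotopy commutative ring spectrum such that $E_i=0$ for $0<i<2p-2$ and $v_1\neq0$ in $E_{2p-2}/p$. Then $E\otimes B$ is not realizable.*

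At the prime $2$, the vanishing hypothesis only says that $E_1=0$.

**Corollary.** *Let $B$ be the ring of Theorem A for $p=2$. If $E$ is even and Landweber exact and $2$ is not invertible in $E_*$, then $E\otimes B$ is a Landweber exact ring spectrum with no $A_\infty$-structure.*

Thus there are counterexamples that are finite and free over $KU$, over $MU$, and over any $2$-primary Lubin–Tate theory. At odd primes Theorem A applies to $BP$ and to $E(n)$ for $n\geq1$.

Our second result concerns $H_\infty$ ring spectra [4]. Noel [17] and Lawson [13] found $H_\infty$-structures that do not lift to $E_\infty$-structures. Lawson points out that these constructions leave open whether an $H_\infty$ ring spectrum can fail to admit any $E_\infty$-structure, including one unrelated to the given $H_\infty$-structure.

**Theorem B.** *There is a commutative ring $B'$, free of finite rank over $\mathbb Z$, such that the Landweber exact ring spectrum $KU_2^\wedge\otimes B'$ has an $H_\infty$-structure but is not realizable. In particular it has no $E_n$-structure for any $1\le n\le\infty$.*

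The method comes from Tilson [22]. He shows that the classes $\overline p$ and $\overline v_1$ in relative smash products such as $\pi_*(H\mathbb F_p\wedge_\ell H\mathbb F_p)$ are related by a Dyer–Lashof operation. A map of commutative algebras that kills the first class must therefore kill the second.

An associative algebra $R$ carries no such operations. However, the Eilenberg–Mac Lane spectrum of the commutative ring $\pi_0R$ does, and the first $k$-invariant of $R$ is a linear functional on a relative smash product built from $\pi_0R$. In that smash product the operation becomes a $p$th power. Consequently, a scalar that annihilates the class attached to $p$ also annihilates the class attached to $v_1$. We find a ring for which a nonzero scalar does so, and this is incompatible with the $k$-invariant.

### 1.1 Outline

In Section 2 we define a class $\nu$ in a relative smash product and show that realizability forces its annihilator to vanish. In Section 3 we show that a factorization $p=xy$ produces a class of degree $2$ dividing $\nu$. Section 4 constructs the rings $B$ and $B'$. The theorems are deduced in Section 5.

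### 1.2 Conventions

We fix a prime $p$ and put $q=2p-2$ and $H=H\mathbb F_p$. All smash products are derived. Ring spectra are monoids in the homotopy category, while associative and commutative $S$-algebras are as in [8]. Discrete rings are commutative, and unadorned tensor products are over $\mathbb Z$. A ring spectrum satisfying the hypotheses on $E$ in Theorem A is called *admissible*.

### 1.3 Relation to other work

To our knowledge, all earlier obstructions for Landweber exact ring spectra require some commutativity. This is also true of Tilson's closure condition for quotients of $MU$.

We rely on the description of $k$-invariants of associative algebras as derivations [15, 7, 16] and on Bökstedt's theorem [3]. Proposition 3.3 is a two-variable analogue of known calculations for discrete valuation rings; see [11]. The ring $A$ of Section 4.1 is a Frobenius twist of Koblitz's example, recorded in [2]. The nilpotence argument in Section 4.3 is of the kind familiar from pro-excision.

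The closest nonrealization results we know are of two other kinds. Carlsson [5] found modules over group rings that are not realized by equivariant Moore spaces. Petrov [18] found projective varieties over the Witt vectors whose reductions have nondegenerate Hodge–de Rham spectral sequences, and Devalapurkar [6] relates such degeneration to lifts over $BP\langle n\rangle$. We use none of these results.

## 2 Bar constructions and $k$-invariants

This section turns realizability into a condition on a single class in a relative smash product of Eilenberg–Mac Lane spectra.

### 2.1 Basic definitions

Let $A$ be a ring and let $C$ be a connective augmented associative $HA$-algebra. For $n>0$ there is a natural $A$-linear suspension map
$$\sigma:\pi_nC\longrightarrow\pi_{n+1}(HA\wedge_CHA).$$
It sends a class to the corresponding element on the $1$-line of the Künneth spectral sequence. If $C$ is the trivial square-zero extension $HA\vee\Sigma^nHA$, then $\sigma$ is an isomorphism in degree $n$.

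**Definition 2.1.** A *pair* $(B,A)$ is a ring homomorphism $\varepsilon:B\to A$ whose target is an $\mathbb F_p$-algebra. It determines an augmented commutative $HA$-algebra and its bar construction,
$$C(B;A)=HA\wedge HB,\qquad T(B;A)=HA\wedge_{C(B;A)}HA.$$

The spectrum $T(B;A)$ is the topological Hochschild homology of $B$ with coefficients in $A$. It is a commutative $HA$-algebra, and it is functorial in the pair.

The group $H_{2p-1}(H\mathbb Z;\mathbb F_p)$ has order $p$. Let $\tau$ be the generator that maps to $\overline\tau_1$ in the dual Steenrod algebra, or to $\overline\xi_2$ when $p=2$. The unit maps carry $\tau$ into $\pi_{2p-1}C(B;A)$, and we set
$$\nu=\sigma\tau\in\pi_{2p}T(B;A).$$
Maps of pairs preserve $\nu$.

**Definition 2.2.** A pair $(B,A)$ is *obstructed* if $a\nu=0$ for some nonzero $a\in A$.

### 2.2 The obstruction

**Proposition 2.3.** *Let $(B,A)$ be an obstructed pair with $B$ free of finite rank over $\mathbb Z$. If $E$ is admissible, then $E\otimes B$ is not realizable.*

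*Proof.* Suppose that $R$ realizes $E\otimes B$. Localize at $p$ and pass to connective covers. Then $\pi_0R=E_0\otimes B$ and $\pi_qR=E_q\otimes B$, and the groups in between vanish.

The truncation $\tau_{\le q}R\to H\pi_0R$ is a square-zero extension of associative algebras [7; 16, §7.4.1]. This means that it is classified by a map of associative algebras
$$H\pi_0R\longrightarrow H\pi_0R\vee\Sigma^{q+1}H\pi_qR$$
over $H\pi_0R$. The second component of this map is, up to sign, the first $k$-invariant of the spectrum $R$.

Choose a homomorphism $\lambda:E_q\to\mathbb F_p$ with $\lambda(v_1)=1$. Since $\pi_*R$ is graded commutative, the map $\lambda\otimes\varepsilon:E_q\otimes B\to A$ is a map of $B$-bimodules. Restrict the classifying map along $B\to\pi_0R$ and push it forward along $\lambda\otimes\varepsilon$. We obtain a map of associative algebras
$$(\varepsilon,k):HB\longrightarrow D=HA\vee\Sigma^{q+1}HA.$$

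We next compute the Kronecker pairing $\langle k,\tau\rangle$. The first $k$-invariant of $BP$ reduces to a generator of $H^{2p-1}(H\mathbb Z;\mathbb F_p)$, because $BP$ has no cohomology in odd degrees. An orientation gives a map of spectra $BP\to E\to R$ that carries $1$ to $1$ and $v_1$ to $v_1\otimes1$. By naturality of $k$-invariants, $k$ restricts on $H\mathbb Z$ to the image of this generator under $\mathbb F_p\to A$. Hence $\langle k,\tau\rangle\in\mathbb F_p^\times$.

The algebra $D$ is a commutative $HA$-algebra. So $(\varepsilon,k)$ extends to a map of augmented associative $HA$-algebras $C(B;A)\to D$, and the extension sends $\tau$ to $\langle k,\tau\rangle\in\pi_{q+1}D=A$. Taking bar constructions gives an $A$-linear map
$$\pi_{2p}T(B;A)\longrightarrow\pi_{2p}(HA\wedge_DHA)\cong A$$
that sends $\nu$ to a unit. Therefore $a\nu=0$ implies $a=0$, a contradiction. ∎

## 3 The Künneth spectral sequence

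We now reduce the condition of Definition 2.2 to a calculation with ordinary $\operatorname{Tor}$ groups in degree $2$.

### 3.1 Low degrees

Let $(B,A)$ be a pair with $B$ torsion-free. The groups $\operatorname{Tor}^{A\otimes B}_*(A,A)$ are computed by the normalized bar complex. It is generated over $A$ by symbols $[b_1|\cdots|b_n]$ that are additive in each entry and vanish when an entry is an integer. We need the following differentials:
$$d[b|c]=\varepsilon(b)[c]-[bc]+\varepsilon(c)[b],$$
$$d[b|c|e]=\varepsilon(b)[c|e]-[bc|e]+[b|ce]-\varepsilon(e)[b|c].$$
We write $\sim$ when two chains differ by a boundary. The second formula gives
$$[bc|e]\sim[b|ce]\qquad\text{whenever }\varepsilon(b)=\varepsilon(e)=0.\tag{1}$$

**Lemma 3.1.** *If $B$ is torsion-free, the natural ring map $\pi_*T(B;A)\to\operatorname{Tor}_*^{A\otimes B}(A,A)$ is an isomorphism in degrees at most $2$.*

*Proof.* The map is induced by the truncation $C(B;A)\to H(A\otimes B)$. Since $B$ is torsion-free, $\pi_1C(B;A)=0$. Consider the Künneth spectral sequence
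$$E^2_{s,t}=\operatorname{Tor}_s^{\pi_*C(B;A)}(A,A)_t\Longrightarrow\pi_{s+t}T(B;A).$$
The row $t=0$ is $\operatorname{Tor}_*^{A\otimes B}(A,A)$. Every other nonzero group has $s\geq1$ and $t\geq2$, and so lies in total degree at least $3$. The lemma follows. ∎

Suppose that $x,y\in\ker\varepsilon$ satisfy $xy=p$. Then $d[x|y]=-[p]=0$. By the lemma, $[x|y]$ defines a class
$$m\in\pi_2T(B;A).$$

### 3.2 The operation

The following theorem is where Dyer–Lashof operations enter.

**Theorem 3.2** (Bökstedt [3]). *The ring $\pi_*T(\mathbb F_p;\mathbb F_p)=\pi_*(H\wedge_{H\wedge H}H)$ is polynomial on one class $\mu$ of degree $2$.*

For $p$ odd, $\mu$ is the suspension of $\tau_0$. Suspension commutes with Dyer–Lashof operations, so Steinberger's formula [4, III.2] gives
$$\mu^p=\sigma(Q^1\tau_0)=\pm\sigma\overline\tau_1=\pm\nu .$$
For $p=2$ one uses $Q^2\xi_1=\overline\xi_2$ instead. The same formulas give Tilson's relations $Q^1\overline p=\pm\overline v_1$ and $Q^2\overline2=\overline v$. We transport this dependence to torsion-free rings in which $p$ is decomposable.

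**Proposition 3.3.** *Let $(B,A)$ be a pair with $B$ torsion-free, and let $x,y\in\ker\varepsilon$ satisfy $xy=p$. Then $\nu$ is a multiple of $m$ in the ring $\pi_*T(B;A)$.*

*Proof.* By naturality we may assume that $B=\mathbb Z[x,y]/(xy-p)$ and $A=\mathbb F_p$. Write $T=T(B;\mathbb F_p)$ and $\overline T=T(\mathbb F_p;\mathbb F_p)$.

Let $S[x,y]=\Sigma^\infty_+\mathbb N^2$, augmented over $S$ by sending $x$ and $y$ to $0$. The elements $x,y$ form a regular sequence in $B$ with quotient $\mathbb F_p$, so
$$HB\wedge_{S[x,y]}S\simeq H.$$
Smash with $H$ and take bar constructions. The bar construction preserves pushouts of augmented commutative $H$-algebras, so we find
$$T\wedge_XH\simeq\overline T,\qquad\text{where }X=H\wedge_{H\wedge S[x,y]}H.$$
The ring $\pi_*X$ is exterior on the classes $[x]$ and $[y]$ of degree $1$.

Filter $T$ by the $T$-modules $F^j=T\wedge_X\tau_{\geq j}X$. We have $F^0=T$ and $F^3=0$, and the quotients are
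$$F^0/F^1=\overline T,\qquad F^1/F^2=\Sigma\overline T\vee\Sigma\overline T,\qquad F^2=\Sigma^2\overline T.$$
Their bottom classes lift to $1$, to $[x]$ and $[y]$, and to $[x][y]$, respectively.

Since $\pi_1\overline T=0$, the kernel of $\pi_2T\to\pi_2\overline T$ is spanned by the product
$$[x][y]=\pm([x|y]-[y|x]).$$
By Lemma 3.1, $\pi_2T=\operatorname{Tor}_2^{\mathbb F_p[x,y]/(xy)}(\mathbb F_p,\mathbb F_p)$. The classes $[x|y]$ and $[y|x]$ are linearly independent in this group, because the normalized bar complex has no $3$-chains of polynomial degree $2$. So $m$ is not in the kernel, and it maps to a nonzero multiple of $\mu$.

By Theorem 3.2, the homotopy of each filtration quotient is now generated over $\mathbb F_p[m]$ by its bottom classes. It follows that $\pi_*T$ is generated over $\mathbb F_p[m]$ by $1$, $[x]$, $[y]$ and $[x][y]$. Every class of degree greater than $2$ is therefore a multiple of $m$, and $\nu$ has degree $2p\geq4$. ∎

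**Corollary 3.4.** *In the situation of Proposition 3.3, suppose that $a[x|y]\sim0$ for some nonzero $a\in A$. Then $(B,A)$ is obstructed.* ∎

## 4 Computations

We construct obstructed pairs in three steps.

- We choose an $\mathbb F_p$-algebra $A$ with a presentation in which $pa$ lies in the square of the defining ideal, although $a\ne0$ in $A$.
- We adjoin a factorization $p=xy$ in such a way that $a$ annihilates $[x|y]$.
- We modify the resulting ring so that it has a lift of Frobenius.

### 4.1 The ring $A$

Let $P=\mathbb Z[z_1,\dots,z_6]$, and define elements of $P$ by
$$s_i=(z_{2i-1}z_{2i})^p\quad(i=1,2,3),\qquad w=s_1+s_2+s_3,\qquad a=\frac{w^p-s_1^p-s_2^p-s_3^p}{p}.$$
Put
$$\overline P=P/(z_1^{p^2},\dots,z_6^{p^2}),\qquad A=\overline P/(p,w).$$
The ring $\overline P$ is free of finite rank over $\mathbb Z$. Each $s_i^p$ vanishes in it, so
$$w^p=pa\quad\text{and}\quad w^{3p}=0\quad\text{in }\overline P.\tag{2}$$

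**Lemma 4.1.** *The element $a$ is nonzero in $A$.*

*Proof.* The subring $U=\mathbb F_p[s_1,s_2,s_3]/(s_1^p,s_2^p,s_3^p)$ of $\overline P/p$ is a direct summand as a $U$-module. A complement is spanned by the remaining monomials in the $z_j$. So it suffices to show that $a$ is nonzero in
$$U/(w)=\mathbb F_p[s_1,s_2]/(s_1^p,s_2^p).$$
Substituting $s_3=-s_1-s_2$ turns $a$ into
$$-\frac{s_1^p+s_2^p+(-s_1-s_2)^p}{p}.$$
The coefficient of $s_1s_2^{p-1}$ in this polynomial is $\pm1$. ∎

**Lemma 4.2.** *In the bar complex of $(\overline P,A)$ we have $[w^{p-1}|w]\sim0$.*

*Proof.* Let $P'=\mathbb Z[z_1^p,\dots,z_6^p]\subset P$. In the bar complex of $(P',A)$, consider the chain
$$c=[w^{p-1}|w]-\sum_{i=1}^3\,[z_{2i-1}^{p^2}|z_{2i}^{p^2}].$$
All its entries vanish in $A$. Hence $dc=-[pa]=-p[a]=0$.

Since $P'$ is a polynomial ring, $\operatorname{Tor}_*^{A\otimes P'}(A,A)$ is the exterior algebra over $A$ on the classes $[z_j^p]$. In the bar complex of $(P,A)$ we have
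$$[z_j^p]\sim p\,z_j^{p-1}[z_j]=0.$$
So $c$ is a boundary in that complex. Its image in the bar complex of $(\overline P,A)$ is $[w^{p-1}|w]$. ∎

### 4.2 The ring $B$

Let $M=3p$ and
$$\Omega=\overline P\otimes\mathbb Q[x]/(x^{2M}-p^M).$$
The element $x$ is invertible in $\Omega$. Set $y=p/x$ and $u=w/x$, and let
$$B=\overline P[x,y,u]\subset\Omega$$
be the subring that these elements generate over $\overline P$. It is a finite quotient of the extended Rees algebra of the ideal $(p,w)\subset\overline P$.

**Lemma 4.3.** *The ring $B$ is free of finite rank over $\mathbb Z$, and $B/(x,y,u)=A$.*

*Proof.* We have $x^{2M}=y^{2M}=p^M$ and $u^M=0$. So $B$ is finite over $\overline P$, and hence over $\mathbb Z$. It is torsion-free because it is a subring of $\Omega$.

Let $J=(x,y,u)\subset B$. We must show that $J\cap\overline P$ is the ideal $(p,w)$ of $\overline P$. It contains $p=xy$ and $w=xu$.

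For the other inclusion, grade $\Omega$ by $\mathbb Z/2M$, with $\overline P$ in degree $0$ and $x$ in degree $1$. The ideal $J$ is spanned over $\overline P$ by the homogeneous elements
$$x^iy^ju^k=p^jw^kx^{i-j-k},\qquad(i,j,k)\ne(0,0,0).$$
By (2) we may assume $k<M$. Such an element has degree $0$ when $i-j-k=2Mr$ for an integer $r$, and it then equals $p^{j+Mr}w^k$. There are two cases.

- If $r\geq0$, then $j+Mr$ and $k$ are nonnegative and are not both zero.
- If $r<0$, then $j\geq2M|r|-k>M|r|$, so that $j+Mr>0$.

In both cases the element lies in $(p,w)\overline P$. ∎

We let $\varepsilon:B\to A$ be the quotient map.

**Proposition 4.4.** *The pair $(B,A)$ is obstructed. More precisely, $a\nu=0$.*

*Proof.* We have $xy=p$, and $\varepsilon$ kills $x$, $y$, $u$ and $w$. Since $[a|p]=0$,
$$d[a|x|y]=a[x|y]-[ax|y].$$
By (2), $ay=w^p/x=w^{p-1}u$. Applying (1) three times gives
$$a[x|y]\sim[xa|y]\sim[x|ay]=[x|w^{p-1}u]\sim[w^{p-1}x|u]\sim[w^{p-1}|xu]=[w^{p-1}|w].$$
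The last chain is a boundary by Lemma 4.2. So $am=0$, and Proposition 3.3 gives $a\nu=0$. Finally, $a\neq0$ by Lemma 4.1. ∎

### 4.3 The ring $B'$

Theorem B requires an obstructed ring with a lift of Frobenius. We obtain one by adjoining square-zero variables and passing to a subring. The next lemma shows that the obstruction survives this.

**Lemma 4.5.** *Let $(B'',A')$ be a pair, and let $B'\subset B''$ be a subring containing an ideal $\mathfrak a$ of $B''$. Then $\mathfrak a^{n+1}$ annihilates the kernel of*
$$\pi_nT(B';A')\longrightarrow\pi_nT(B'';A').$$

*Proof.* Put $C'=C(B';A')$ and $C''=C(B'';A')$. The cofiber of $C'\to C''$ is the connective $C'$-module
$$N=HA'\wedge H(B''/B').$$
Each $t\in\mathfrak a$ acts as zero on the $B'$-module $B''/B'$. So multiplication by $t$ on $N$ is null as a map of $C'$-modules.

Compute $HA'\wedge_{C''}HA'$ by the two-sided bar construction in $C'$-modules, and filter it by skeleta. The $0$-skeleton is $T(B';A')$. For $j\geq1$, the $j$th filtration quotient is
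$$\Sigma^j\,HA'\wedge_{C'}N^{\wedge_{C'}j}\wedge_{C'}HA'.$$
Its homotopy groups vanish below degree $j$ and are annihilated by $\mathfrak a$.

Thus $\pi_{n+1}$ of the cofiber of $T(B';A')\to T(B'';A')$ has a filtration with at most $n+1$ nonzero quotients, each annihilated by $\mathfrak a$. This group surjects onto the kernel in question. ∎

Let
$$\Lambda=\mathbb Z[t_1,\dots,t_{2p+1}]/(t_1^2,\dots,t_{2p+1}^2),\qquad B''=B\otimes\Lambda,\qquad A'=A\otimes\Lambda .$$
Let $\mathfrak a\subset B''$ be the ideal generated by the $t_i$, and define
$$B'=\mathbb Z\oplus\mathfrak a\subset B''.$$
This ring is free of finite rank over $\mathbb Z$.

**Proposition 4.6.** *The pair $(B',A')$ is obstructed, and $B'$ has a ring endomorphism that lifts the Frobenius of $B'/p$.*

*Proof.* By Proposition 4.4 and naturality, $a\nu=0$ in $\pi_{2p}T(B'';A')$. Lemma 4.5 then gives
$$t_1\cdots t_{2p+1}\,a\,\nu=0\quad\text{in }\pi_{2p}T(B';A').$$
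The scalar $t_1\cdots t_{2p+1}a$ is nonzero in $A'$, so the pair is obstructed.

Let $\psi$ be the composite $B'\to B'/\mathfrak a=\mathbb Z\to B'$. An element of $B'$ is the sum of an integer $n$ and of elements $bt_I$, where $b\in B$ and $t_I$ is a nonempty product of the $t_i$. Each $bt_I$ has square zero. So the $p$th power of the sum is congruent to $n$ modulo $pB'$, and $\psi$ lifts Frobenius. ∎

## 5 Applications and interpretations

### 5.1 Landweber exact theories

*Proof of Theorem A.* The ring $B$ of Section 4.2 is free of finite rank by Lemma 4.3. The pair $(B,A)$ is obstructed by Proposition 4.4. Now apply Proposition 2.3. ∎

*Proof of the Corollary.* The $E_*$-module $E_*\otimes B$ is free, so $E\otimes B$ is Landweber exact. The ring $E_*/2$ is nonzero, and $v_1$ acts injectively on it by Landweber exactness. Hence $v_1\neq0$ in $E_2/2$. Since $E_1=0$, the spectrum $E$ is admissible at $2$, and Theorem A applies. ∎

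### 5.2 $H_\infty$-structures

Let $p=2$ and $K=KU_2^\wedge$. For a $K$-module $Y$, write $\widehat{\mathbb P}_nY$ for the $K(1)$-localization of $(Y^{\wedge_Kn})_{h\Sigma_n}$.

We use McClure's calculation of power operations in $K$-theory [4, IX], in the form given in [19, 1]. If $Y$ is a finite wedge of copies of $K$, then so is each $\widehat{\mathbb P}_nY$. Moreover, $\bigoplus_n\pi_0\widehat{\mathbb P}_nY$ is naturally the free $\theta$-ring over $\mathbb Z_2$ on $\pi_0Y$, and this identification respects the monad structures. On a torsion-free $\mathbb Z_2$-algebra, a $\theta$-ring structure over $\mathbb Z_2$ is the same as a $\mathbb Z_2$-algebra endomorphism lifting Frobenius.

*Proof of Theorem B.* Let $Y=K\otimes B'$. It is Landweber exact because it is free over $K$. By Propositions 2.3 and 4.6 it is not realizable.

The endomorphism $\psi$ of Proposition 4.6 makes $\pi_0Y=\mathbb Z_2\otimes B'$ a $\theta$-ring over $\mathbb Z_2$. This gives homomorphisms $\pi_0\widehat{\mathbb P}_nY\to\pi_0Y$. The modules $\widehat{\mathbb P}_nY$ are free, so each homomorphism is induced by a unique homotopy class of $K$-module maps
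$$\xi_n:\widehat{\mathbb P}_nY\longrightarrow Y.$$

The axioms for an algebra over the free commutative algebra monad in the homotopy category are equalities between $K$-module maps into $Y$. Since $Y$ is $K(1)$-local, we may localize their sources. These sources are then finite smash products of modules $\widehat{\mathbb P}_j\widehat{\mathbb P}_kY$, which are again finite wedges of copies of $K$. So the equalities can be checked on $\pi_0$. There they hold because $\pi_0Y$ is an algebra over the free $\theta$-ring monad.

Composing the $\xi_n$ with the natural maps $(Y^{\wedge n})_{h\Sigma_n}\to\widehat{\mathbb P}_nY$ makes $Y$ an $H_\infty$ ring spectrum. Its underlying multiplication is the $K$-bilinear product that induces the multiplication of $\pi_0Y$, and this is the given one. ∎

### 5.3 Scope of the results

Two limits of these theorems should be noted.

First, they concern ring spectra. The underlying spectrum of $KU\otimes B$ is a finite wedge of copies of $KU$, and it has commutative $S$-algebra structures that induce other products on homotopy groups. What we have excluded is every associative structure that induces the given product.

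Second, Proposition 2.3 uses that $v_1$ occurs in the first nonzero positive homotopy group. At $p=2$ this holds for every even theory with $v_1\neq0$ modulo $2$. At odd primes it holds for $BP$, $E(n)$ and the Adams summand, but not for $2$-periodic theories. We make no claim about $KU_p^\wedge\otimes B$ when $p$ is odd.
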